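\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}{Problem}
\newcommand{\lo}[1]{\mathbf{#1}}
\newcommand{\C}{\mathcal C}

\title{$\lo K\times\lo{S5}\times\lo{S5}$ and two-variable intuitionistic logic\\
cannot be axiomatized with finitely many\\ schematic variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a product of three or more logics from the modal cube needs
infinitely many propositional variables in its axioms as soon as one factor
differs from $\lo{S5}$ and $\lo{KB5}$. The same holds for many other products,
and the two-variable fragment of intuitionistic predicate logic has no calculus
with boundedly many schematic letters. The proofs use finite frames that are not
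images of products but become so when two of their colours are merged.
\end{abstract}

\section{Introduction}

The product $L_0\times\dots\times L_{n-1}$ of Kripke complete modal logics is the
logic of all products of their frames (see~\cite{GKWZ}). Gabbay and
Shehtman~\cite{GS} gave finite axiomatizations for products of two
Horn-definable logics. Their theorem covers any two of the fifteen logics of the
\emph{modal cube}, which are obtained by adding to $\lo K$ some of the axioms D,
T, B, 4 and 5. Three dimensions behave differently. Johnson~\cite{Jo} proved that
$\lo{S5}^n$ is not finitely axiomatizable for $n\geq3$, and Hirsch, Hodkinson and
Kurucz~\cite{HHK} extended this to all logics between $\lo K^n$ and $\lo{S5}^n$.

These results leave room for an infinite set of axioms written in a fixed finite
set of variables. Kurucz~\cite{Ku} ruled this out, for $n\geq3$, for every logic
that contains $\lo K^n$ and is valid in products of $n$ trees of depth one with
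arbitrarily large finite branching. Examples are $\lo K^n$, $\lo{K4}^n$,
$\lo{S4}^n$, $\lo{GL}^n$ and $\lo{Grz}^n$. Her theorem requires trees in every
coordinate, so it does not apply if a factor is symmetric, Euclidean, directed
or linear. Infinitely many variables are also needed for certain two-dimensional
products with a linear factor~\cite{KM} or with the logic of
inequality~\cite{HKKM}, but none of these is a product of logics from the cube.
As far as we know, the question has remained open even for
$\lo K\times\lo{S5}\times\lo{S5}$, which is the substitution-free two-variable
fragment of quantified $\lo K$ with constant domains. We settle it, together with
the question for most other standard products.

\begin{thm}\label{main}
Let $3\leq n<\omega$, let $L_0\in\{\lo{KD45},\lo{S4.4},\lo{KTB},\lo{GL},\lo{Grz}\}$,
and let $L_1,\dots,L_{n-1}\in\{\lo{S5},\lo{GL},\lo{Grz}\}$. If $L$ is a normal
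$n$-modal logic with
\[\lo K^n\subseteq L\subseteq L_0\times\dots\times L_{n-1},\]
then every axiomatization of $L$ uses infinitely many propositional variables.
\end{thm}

Here $\lo{S4.4}=\lo{S4}\oplus p\to(\Diamond\Box p\to\Box p)$, an extension of
$\lo{S4.3}$. All logics of the cube are contained in $\lo{S5}$, and all except
$\lo{S5}$ and $\lo{KB5}$ are contained in $\lo{KD45}$, $\lo{S4.4}$ or $\lo{KTB}$.

\begin{cor}
A product of three or more logics of the modal cube, at least one of which is
neither $\lo{S5}$ nor $\lo{KB5}$, cannot be axiomatized with finitely many
variables.
\end{cor}

Theorem~\ref{main} also applies to $\lo{K4.3}\times\lo{S5}\times\lo{S5}$,
$\lo{GL}\times\lo{S5}\times\lo{S5}$, $\lo{S4.2}^3$ and $\lo{S4.3}^3$. It makes no
claim about products whose factors are all $\lo{S5}$ or $\lo{KB5}$.

One of our constructions gives a result in predicate logic as well. Classical
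logic with two individual variables has a finite calculus of
schemata~\cite{HMT}, and so does intuitionistic logic with one~\cite{Bull}.
Intuitionistic logic with two variables is undecidable~\cite{KKZ}, which does not
exclude such a calculus. We show that none exists, even if infinitely many
schemata with a bounded number of letters are allowed (Theorem~\ref{int}).

We follow a known strategy: find non-representable structures whose substructures
with few generators are representable. J\'onsson~\cite{Jon} and
Andr\'eka~\cite{An} used it for algebras of relations, and it appears for Kripke
frames in~\cite{MSS,Ku}. The form we need is the one used by Alm, Hirsch and
Maddux~\cite{AHM}: a few generators fail to separate some two atoms, and merging
those two restores representability. We exclude representations by frame formulas
of bounded depth, as in~\cite{HHK}. The difficulty in our setting is that two
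$\lo{S5}$ modalities let one variable encode a linear order between two large
families of points, and then define every member of both. Our frames are designed
so that the colours to be merged cannot be encoded in this way.

\section{Proof of Main Result}

\begin{defn}
An \emph{$n$-frame} is a nonempty set with binary relations $R_0,\dots,R_{n-1}$.
In a product of $n$ unimodal frames, $R_i$ moves the $i$th coordinate along the
relation of the $i$th frame and fixes the others. A map $h$ between $n$-frames is
a \emph{p-morphism} if it preserves each $R_i$ and, whenever $h(u)R_ib$, there is
$u'$ with $uR_iu'$ and $h(u')=b$. A set $\Sigma$ \emph{axiomatizes} the least
normal logic containing it.

A frame $F$ is \emph{$k$-close} to a class $\C$ of frames if, for any $k$ subsets
of $F$, there is a p-morphism $\pi$ from $F$ onto a p-morphic image of a member of
$\C$ such that each of these subsets is a union of fibres of $\pi$.
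\end{defn}

\begin{lem}\label{close}
If $F$ is $k$-close to $\C$, then every formula in at most $k$ variables that is
valid in $\C$ is valid in $F$.
\end{lem}
\begin{proof}
Any valuation of $k$ variables in $F$ is pulled back along a suitable $\pi$ from a
frame in which the formula is valid, and p-morphisms preserve truth.
\end{proof}

Let $F$ be a finite $3$-frame and $b_0\in F$. Take a variable $p_b$ for each
$b\in F$. Let $\delta$ say that exactly one $p_b$ holds, that
$p_b\to\Diamond_ip_{b'}$ whenever $bR_ib'$, and that
$p_b\to\neg\Diamond_ip_{b'}$ otherwise. Put
\[\varphi(F,b_0)=\neg\Big(p_{b_0}\wedge
 \bigwedge_{0\leq l\leq4}\ \bigwedge_{i_1,\dots,i_l<3}
 \Box_{i_1}\cdots\Box_{i_l}\delta\Big).\]
This formula is not valid in $F$. If it fails at a point $u$ of some model, then
every point within four steps of $u$ has a unique \emph{label}, namely the $b$ for
which $p_b$ holds there. The label of $u$ is $b_0$, and the labelling satisfies
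both p-morphism conditions at all points within three steps of $u$.

We give two constructions. The first handles every case of Theorem~\ref{main}
except $\lo{KTB}\times\lo{S5}\times\lo{S5}$.

\begin{defn}
A \emph{cone} is a finite unimodal frame made of a \emph{root} and a nonempty set
of \emph{leaves}, such that the root sees every leaf, no leaf sees the root, and
the relation between leaves is empty, the identity, or universal. The root may be
reflexive or irreflexive, so cones have six \emph{shapes}. A seventh shape is the
\emph{cluster}, in which the relation on the root and the leaves is universal.
\end{defn}

Fix a shape for each direction $i<3$, where the shape for direction $0$ is not
the cluster. A \emph{lined set} is a set carrying, for each $i<3$, a partition
into \emph{$i$-lines} and a division of its points into \emph{$i$-roots} and
\emph{$i$-leaves}. For $i=1,2$ we require that each $i$-line contain exactly one
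$i$-root. We regard a lined set as a $3$-frame in which $bR_ib'$ iff $b$ and $b'$
lie on the same $i$-line and one of the following holds:
\begin{enumerate}
\item $b$ is an $i$-root and $b'$ is an $i$-leaf;
\item $b=b'$, and points of this kind (root or leaf) are reflexive in shape $i$;
\item $b,b'$ are $i$-leaves, and all leaves see each other in shape $i$;
\item shape $i$ is the cluster.
\end{enumerate}
A product of three frames of the fixed shapes arises in this way from its
coordinate lines.

\begin{lem}\label{lines}
Let $h$ be a map between lined sets. Suppose that, for every $i$, it sends each
$i$-line into an $i$-line $\Lambda$, taking $i$-roots to $i$-roots and the
$i$-leaves onto the $i$-leaves of $\Lambda$. Then $h$ is a p-morphism.
\end{lem}
\begin{proof}
Each of the four clauses is preserved by $h$. Suppose $h(u)R_ib$. If this holds by
clause~2, take $u'=u$. Otherwise $b$ is an $i$-leaf, or clause~4 applies and $b$
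is the unique $i$-root of its line. In both cases $b$ has a preimage $u'$ of the
same kind on the line of $u$, and $uR_iu'$ by the same clause.
\end{proof}

Next we describe a system of constraints that is unsatisfiable, but only just.
Let $m\geq3$ be odd, and call the elements of $\mathbb Z_m$ \emph{colours}. Let
$\Gamma=\mathbb Z_m\times\{1,\dots,7\}$, and call $\{j\}\times\{1,\dots,7\}$
\emph{block $j$}. A \emph{term} of colour $j$ is a pair $t=(j,\sigma)$, where
$\sigma$ is a partial function from $\Gamma$ to $\{0,1\}$ that is defined at no
more than nine points, takes one value at four points of block $j$, and takes the
other value at four points of block $j+1$. Write $t(\gamma)=\sigma(\gamma)$ where
this is defined, and $t(\gamma)=*$ elsewhere. A function $v:\Gamma\to\{0,1\}$
\emph{satisfies} $t$ if it extends $\sigma$.

Given colours $\alpha\neq\beta$, the \emph{merged colours} are the set
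$\{\alpha,\beta\}$ and the singletons of the other colours. We write $[j]$ for
the merged colour containing $j$.

\begin{lem}\label{cycle}
No function $\Gamma\to\{0,1\}$ satisfies terms of all $m$ colours. However, for
any $\alpha\neq\beta$ there is a nonempty set $V$ of such functions with the
following properties.
\begin{enumerate}
\item[\rm(V1)] If $t(\gamma)=*$ and $\varepsilon\in\{0,1\}$, then some $v\in V$
satisfies $t$ and has $v(\gamma)=\varepsilon$.
\item[\rm(V2)] If $v\in V$, $\gamma\in\Gamma$ and $\kappa$ is a merged colour,
then $v$ satisfies terms $t,t'$ with colours in $\kappa$ such that
$t(\gamma)=v(\gamma)$ and $t'(\gamma)=*$.
\end{enumerate}
\end{lem}
\begin{proof}
If $v$ satisfies a term of colour $j$, its majority values on blocks $j$ and
$j+1$ differ. This cannot happen for all $j$, because $m$ is odd.

For each colour $i$ there are two functions, complementary to each other, that are
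constant on blocks and take different values on blocks $j$ and $j+1$ for every
$j\neq i$. Call them \emph{$i$-alternating}. Let $V$ consist of the functions that
differ in at most two places from an $\alpha$-alternating or a
$\beta$-alternating function.

For (V1), let $t$ have colour $j$ and choose $i\in\{\alpha,\beta\}\setminus\{j\}$.
One of the $i$-alternating functions agrees with $t$ at the eight points in the
definition of a term. Correct it, if necessary, at $\gamma$ and at the ninth point
where $t$ may be defined.

For (V2), let $v$ differ in at most two places from an $i$-alternating function
$u$, where $i\in\{\alpha,\beta\}$. The set $\kappa$ contains a colour $j\neq i$.
Each of the blocks $j$ and $j+1$ has four points other than $\gamma$ at which $v$
agrees with $u$. Restricting $v$ to these eight points gives $t'$, and adding
$\gamma$ gives $t$.
\end{proof}

We now define a lined set $F_m$. Each point has a \emph{support}
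$S\subseteq\{0,1,2\}$ and a list of entries, as in the table below. In the table
$t$ is a term, $c$ is a colour, $s\in\Gamma\cup\{\infty\}$, $a,e\in\{0,1\}$ and
$f\in\{0,1,*\}$. Points with different supports are different.
\[
\begin{array}{c|c|l}
\text{support}&\text{entries}&\text{restriction}\\ \hline
\emptyset&\text{none}&\\
\{0\}&\text{none}&\\
\{1\}&(t)&\\
\{2\}&(s)&\\
\{0,1\}&(c,a)&\\
\{0,2\}&(e)&\\
\{1,2\}&(t,s,f)&f=t(s)\text{ if }s\in\Gamma\\
\{0,1,2\}&(c,a,e,f)&f\in\{e,*\}\text{ if }a=1
\end{array}
\]
A point is an $i$-leaf if $i\in S$, and an $i$-root otherwise. Two points lie on
the same $i$-line if their supports agree outside $i$ and they have the same
\emph{$i$-trace}. The traces consist of whichever of these data are present:
\begin{itemize}
\item the $0$-trace: the colour ($c$, or the colour of $t$) and $f$;
\item the $1$-trace: $s$ and $e$;
\item the $2$-trace: $t$, $c$ and $a$.
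\end{itemize}
For $i=1,2$ each $i$-line has exactly one $i$-root, as required. Let $o$ be the
point with empty support. Every point can be reached from $o$.

\begin{lem}\label{Fbad}
$\varphi(F_m,o)\in\lo K^3$.
\end{lem}
\begin{proof}
Suppose the formula fails at a point $(r_0,r_1,r_2)$ of a model on a product
frame. Choose a successor $w$ of $r_0$ such that the label of $(w,r_1,r_2)$ has
support $\{0\}$. For each colour $j$, choose a successor $x_j$ of $r_1$ such that
$(w,x_j,r_2)$ has label $(j,1)$. For each $\gamma\in\Gamma$, choose a successor
$z_\gamma$ of $r_2$ such that $(r_0,r_1,z_\gamma)$ has the label $(\gamma)$ of
support $\{2\}$.

Consider the cube $\{r_0,w\}\times\{r_1,x_j\}\times\{r_2,z_\gamma\}$. An
$R_i$-step does not change the support outside $i$. Hence the labels of
$(r_0,x_j,r_2)$, $(w,r_1,z_\gamma)$, $(r_0,x_j,z_\gamma)$ and $(w,x_j,z_\gamma)$
have supports $\{1\}$, $\{0,2\}$, $\{1,2\}$ and $\{0,1,2\}$. The first is a term
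$t_j$ of colour $j$, which does not depend on $\gamma$. The second is a bit
$v(\gamma)$, which does not depend on $j$. Since $R_i$-steps preserve $i$-traces,
the third is $(t_j,\gamma,t_j(\gamma))$ and the fourth is
$(j,1,v(\gamma),t_j(\gamma))$. Therefore $t_j(\gamma)\in\{v(\gamma),*\}$ for all
$j$ and $\gamma$. So $v$ satisfies every $t_j$, contrary to Lemma~\ref{cycle}.
\end{proof}

For $\alpha\neq\beta$, define $F_m^{\alpha\beta}$ in the same way as $F_m$, except
that $c$ ranges over merged colours and the $0$-trace records the merged colour
of $t$. The terms themselves are not merged. Let $\pi:F_m\to F_m^{\alpha\beta}$
replace the entry $c$ by $[c]$. This map is onto and satisfies the hypothesis of
Lemma~\ref{lines}, so it is a p-morphism. (It need not map the $0$-roots of a line
onto the $0$-roots of the image line. This is why direction $0$ may not be a
cluster.)

\begin{lem}\label{Fgood}
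$F_m^{\alpha\beta}$ is a p-morphic image of a product of three finite frames of
the fixed shapes.
\end{lem}
\begin{proof}
Take $V$ from Lemma~\ref{cycle}. The sets of leaves of the three factors are as
follows.
\begin{itemize}
\item $W=V\times\{1,2,3,4\}$. We call $\{v\}\times\{1,2,3,4\}$ the
\emph{fibre} of $v$.
\item $X$ is the set of pairs $(t,A)$, where $t$ is a term and $A\subseteq W$
consists of one point from the fibre of each $v\in V$ that satisfies $t$.
\item $Z$ is the disjoint union of $\Gamma$ and the set $B$ of functions
$W\to\{0,1\}$ that take each value twice on every fibre.
\end{itemize}
We regard $\gamma\in\Gamma$ as the function $(v,l)\mapsto v(\gamma)$ on $W$.
Leaves $w\in W$, $x=(t,A)\in X$ and $z\in Z$ determine entries as follows:
\begin{itemize}
\item $t$ is the term of $x$, and $c$ is its merged colour;
\item $s=z$ if $z\in\Gamma$, and $s=\infty$ if $z\in B$;
\item $a=1$ iff $w\in A$, and $e=z(w)$;
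\item $f=\varepsilon$ if $z$ has constant value $\varepsilon$ on $A$, and $f=*$ if
$z$ takes both values on $A$.
\end{itemize}
By (V1), $|A|\geq2$, and $f=t(z)$ when $z\in\Gamma$. Clearly $a=1$ implies
$f\in\{e,*\}$.

Let $h$ send a point of the product to the point of $F_m^{\alpha\beta}$ whose
support is the set of coordinates at which it has a leaf, and whose entries are
determined by those leaves. Changing coordinate $i$ does not change the $i$-trace,
so $h$ sends $i$-lines into $i$-lines. It preserves $i$-roots and $i$-leaves. We
check in the appendix (Lemma~\ref{onto}) that it maps the leaves of each line onto
the leaves of the image line. By Lemma~\ref{lines}, $h$ is a p-morphism. Its image
contains $o$, so it is onto.
\end{proof}

\begin{thm}\label{cones}
Let $\C$ be the class of products of three finite frames of the fixed shapes. For
every $k$ there is a finite frame that is $k$-close to $\C$ but is not a frame
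for $\lo K^3$.
\end{thm}
\begin{proof}
Choose an odd $m>\max(2,2^{12k})$. By Lemma~\ref{Fbad}, $F_m$ is not a frame for
$\lo K^3$. For each colour, twelve points of $F_m$ have that colour as their entry
$c$: two with support $\{0,1\}$ and ten with support $\{0,1,2\}$. Given $k$
subsets of $F_m$, record for each colour which of its twelve points lie in which
subsets. Two colours $\alpha\neq\beta$ have the same record. The subsets are then
unions of fibres of $\pi:F_m\to F_m^{\alpha\beta}$, and Lemma~\ref{Fgood} applies.
\end{proof}

If $R_0$ were symmetric in $F_m$, the colours could be recovered from the terms.
For symmetric frames we use a different obstruction: a complete graph with more
than $2^m$ vertices is not a union of $m$ bipartite graphs.

Let $m\geq3$, $N=2^m+2$ and $D=\{1,\dots,N\}$. The colours are now $1,\dots,m$.
The points of $H_m$ lie on three levels.
\begin{itemize}
\item Level $0$ consists of the pairs $(\lambda,\mu)\in D^2$.
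\item Level $1$ consists of the colours and one further point $d$.
\item Level $2$ consists of the tuples $(j,\varepsilon,\varepsilon',{\neq})$ and
$(j,\varepsilon,\varepsilon,{=})$, where $j$ is a colour and
$\varepsilon,\varepsilon'\in\{0,1\}$.
\end{itemize}
The points $(\lambda,\lambda)$, $d$ and $(j,\varepsilon,\varepsilon,{=})$ are
\emph{diagonal}. Write $b\prec b'$ if $b'$ is one level above $b$ and both or
neither are diagonal, with the exception that
\begin{equation}\label{exc}
j\nprec(j,\varepsilon,\varepsilon,{\neq}).
\end{equation}
Let $R_0$ be the reflexive symmetric closure of $\prec$. The relations $R_1$ and
$R_2$ are equivalence relations that preserve levels, and level $1$ is a single
class of each. On level $0$, two points are $R_1$-related iff they have the same
$\mu$, and $R_2$-related iff they have the same $\lambda$. On level $2$, they are
$R_1$-related iff they have the same colour and second bit, and $R_2$-related iff
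they have the same colour and first bit.

\begin{lem}\label{Hbad}
$\varphi(H_m,(1,1))\in\lo K^3$.
\end{lem}
\begin{proof}
Suppose the formula fails at $(r_0,r_1,r_2)$ in a model on a product frame.
Choose successors $x_\lambda$ of $r_1$ and $y_\mu$ of $r_2$ such that
$(r_0,x_\lambda,r_2)$ and $(r_0,r_1,y_\mu)$ have labels $(\lambda,1)$ and
$(1,\mu)$. Then $(r_0,x_\lambda,y_\mu)$ has label $(\lambda,\mu)$. Choose a
successor $u$ of $r_0$ such that $(u,r_1,r_2)$ has label $d$. The label of
$(u,x_\lambda,y_\mu)$ is on level $1$, and it is $d$ iff $\lambda=\mu$.

For each colour $j$ choose a successor $u_j$ of $u$ such that $(u_j,r_1,r_2)$ has
label $(j,0,0,{=})$. The label of $(u_j,x_\lambda,y_\mu)$ is on level $2$ and has
colour $j$. Its first bit equals that of the label of $(u_j,x_\lambda,r_2)$, so it
is a function $\varepsilon_j(\lambda)$ of $\lambda$. Likewise its second bit is a
function $\varepsilon_j'(\mu)$ of $\mu$. For $\lambda=\mu$ the label is diagonal,
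so $\varepsilon_j=\varepsilon_j'$.

Since $N>2^m$, there are $\lambda\neq\mu$ with
$\varepsilon_j(\lambda)=\varepsilon_j(\mu)$ for all $j$. Let $j$ be the label of
$(u,x_\lambda,y_\mu)$. Then the label of $(u_j,x_\lambda,y_\mu)$
violates~\eqref{exc}.
\end{proof}

Define $H_m^{\alpha\beta}$ in the same way from the merged colours, but
impose~\eqref{exc} only for the singletons, which we call \emph{small} colours.
Let $\pi:H_m\to H_m^{\alpha\beta}$ replace each colour $j$ by $[j]$. A
\emph{layer} is a map $\ell:D^2\to H_m^{\alpha\beta}$ of one of three kinds.
\begin{itemize}
\item Level $0$: $\ell(x,y)=(\rho x,\rho y)$ for a permutation $\rho$ of $D$.
\item Level $1$: $\ell(x,x)=d$, and off the diagonal $\ell$ is a colouring of the
edges of the complete graph on $D$ by merged colours in which each small colour
forms a perfect matching.
\item Level $2$: $\ell(x,y)=(\kappa,M(x),M(y),\bowtie)$, where $\kappa$ is a fixed
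merged colour, $M:D\to\{0,1\}$ takes each value $N/2$ times, and $\bowtie$ records
whether $x=y$.
\end{itemize}
Let $G$ be the set of layers. Put $\ell\prec\ell'$ if $\ell(x,y)\prec\ell'(x,y)$
for all $x,y$. On $G\times D\times D$, let $\prec$ act on the first coordinate, and
let $R_1$ and $R_2$ change the second and third coordinates arbitrarily. Define
$h(\ell,x,y)=\ell(x,y)$.

\begin{lem}\label{Hgood}
Each of the maps $g\in\{\pi,h\}$ is onto $H_m^{\alpha\beta}$, preserves $\prec$,
and sends each $R_i$-class onto an $R_i$-class for $i=1,2$. Moreover, if
$g(u)\prec b$ then $u\prec u'$ for some $u'\in g^{-1}(b)$, and if $b\prec g(u)$
then $u'\prec u$ for some $u'\in g^{-1}(b)$.
\end{lem}
\begin{proof}
For $\pi$ only the last assertion needs comment. Any preimage of $b$ will do,
unless $u$ and $b$ lie on levels $1$ and $2$ and both $\pi(u)$ and $b$ have colour
$\{\alpha,\beta\}$. In that case take the preimage whose colour differs from that
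of $u$.

Layers of level $1$ exist, since the complete graph on $D$ has $m-2$ disjoint
perfect matchings ($N$ is even and $N-1>m-2$). In such a layer every vertex meets
every merged colour. From this and $N/2\geq2$ it follows that $h$ is onto and
sends $R_i$-classes onto $R_i$-classes. It preserves $\prec$ by definition.

Let $u=(\ell,x,y)$. Permutations of $D$ act on layers and preserve $\prec$. Hence
every point $b$ that is diagonal iff $x=y$ is the value at $(x,y)$ of some layer.
Every layer of level $0$ precedes every layer of level $1$, so the last assertion
holds between these two levels.

Suppose that $\ell$ has level $1$ and
$\ell(x,y)\prec(\kappa,\varepsilon,\varepsilon',\bowtie)$. We need a function $M$
as above with $M(x)=\varepsilon$ and $M(y)=\varepsilon'$ which, if $\kappa$ is
small, takes different values at the ends of each edge of colour $\kappa$. As
these edges form a perfect matching, the only obstacle would be that $\{x,y\}$ is
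one of them and $\varepsilon=\varepsilon'$. This is excluded by~\eqref{exc}.

Finally, suppose that $\ell$ has level $2$ and $b\prec\ell(x,y)$. Take a layer
$\ell_1$ with $\ell_1(x,y)=b$. By the previous paragraph there is a layer $\ell_2$
with $\ell_1\prec\ell_2$ and $\ell_2(x,y)=\ell(x,y)$. The layers $\ell_2$ and
$\ell$ have the same colour. Their functions $M$ agree at $x$ and $y$ and take
each value $N/2$ times. So some permutation fixing $x$ and $y$ carries $\ell_2$ to
$\ell$. It carries $\ell_1$ to the required layer.
\end{proof}

\begin{thm}\label{sym}
Let $\C$ be the class of products of a finite reflexive symmetric frame and two
finite clusters. For every $k$ there is a finite frame that is $k$-close to $\C$
but is not a frame for $\lo K^3$.
\end{thm}
\begin{proof}
Choose $m>\max(2,2^{7k})$. By Lemma~\ref{Hbad}, $H_m$ is not a frame for
$\lo K^3$. Each colour occurs in seven points of $H_m$, so any $k$ subsets of
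$H_m$ are unions of fibres of $\pi$ for some $\alpha\neq\beta$. Give $G$ the
reflexive symmetric closure of $\prec$. Then $G\times D\times D\in\C$, and $\pi$
and $h$ are surjective p-morphisms by Lemma~\ref{Hgood}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Cones in which all leaves see each other are frames for $\lo{KD45}$ if the root is
irreflexive, and for $\lo{S4.4}$ if it is reflexive. Cones without reflexive
points are frames for $\lo{GL}$. Reflexive cones with the identity relation on the
leaves are frames for $\lo{Grz}$. Clusters are frames for $\lo{S5}$ and
$\lo{KTB}$. So, after permuting the first three coordinates if necessary, one of
Theorems~\ref{cones} and~\ref{sym} applies to a class $\C$ of products of frames
for $L_0$, $L_1$ and $L_2$.

Suppose that $L$ is axiomatized by a set $\Sigma$ in $k$ variables. Take a frame
$F$ that is $k$-close to $\C$ and is not a frame for $\lo K^3$. For $3\leq i<n$,
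expand all the frames involved by a relation $R_i$, which is empty if
$L_i=\lo{GL}$ and is the identity otherwise. The expanded members of $\C$ are
products of frames for $L_0,\dots,L_{n-1}$, so they validate $\Sigma$. All
p-morphisms remain p-morphisms. By Lemma~\ref{close}, the expansion of $F$
validates $\Sigma$, and hence $L$. This is impossible, because
$\lo K^3\subseteq\lo K^n\subseteq L$.
\end{proof}

\section{Two-Variable Intuitionistic Logic}

\begin{defn}
A \emph{schema} is built from \emph{letters}, $\bot$ and $x=y$ by $\wedge$,
$\vee$, $\to$, the quantifiers over $x$ and $y$, and substitution operators
$s_\tau$ for $\tau:\{x,y\}\to\{x,y\}$. In an intuitionistic Kripke model, letters
are read as binary predicates with arguments $(x,y)$, and $s_\tau\psi$ holds under
an assignment $\eta$ iff $\psi$ holds under $\eta\circ\tau$. A schema is
\emph{valid} if it is true in all Kripke models with expanding domains.

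A \emph{calculus} is a set of rules, each with finitely many schemata as premises
and one as conclusion. Axioms are rules without premises. A derivation may use any
instance of a rule obtained by replacing letters with schemata. The calculus is
\emph{sound} if each rule preserves truth in every finite Kripke model with
constant domain, equality being read as identity.
\end{defn}

This notion of soundness is weak, so it includes calculi for expanding domains and
for constant domains alike. A side condition such as ``$x$ is not free in $\psi$''
can be expressed by writing $\forall x\psi$ in place of $\psi$.

\begin{thm}\label{int}
Suppose that each rule of a sound calculus contains at most $k$ letters. Then some
valid schema without equality or substitution operators is not derivable. In
particular, two-variable intuitionistic logic has no finite sound and complete
calculus, with or without equality, substitutions or constant domains.
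\end{thm}
\begin{proof}
We may assume $k\geq2$. Choose $m>2^{7k}$. Order $H_m$, $H_m^{\alpha\beta}$ and
$G$ by the reflexive transitive closure $\leq$ of $\prec$. We interpret schemata
as subsets of $H_m$, assigning up-sets to the letters. The connectives have their
usual Kripke meaning, and $x=y$ denotes the set of diagonal points. The sets
$\exists xU$ and $\forall xU$ are the unions of the $R_1$-classes that meet $U$
and that lie inside $U$, respectively. For $y$ we use $R_2$.

Put $s_\tau U=\{b:b^\tau\in U\}$, where $b^\tau$ is defined as follows. The
transposition exchanges the two coordinates on level $0$ and the two bits on
level $2$, and fixes level $1$. The constant map with value $x$ sends
$(\lambda,\mu)$ to $(\lambda,\lambda)$, level $1$ to $d$, and
$(j,\varepsilon,\varepsilon',\bowtie)$ to $(j,\varepsilon,\varepsilon,{=})$. The
other constant map acts symmetrically, and the identity acts trivially. The same
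definitions apply in $H_m^{\alpha\beta}$. They give $\pi(b^\tau)=\pi(b)^\tau$ and
$\ell(\eta\circ\tau)=\ell(\eta)^\tau$ for every layer $\ell$ and assignment $\eta$
into $D$.

Assign up-sets to $k$ letters. They are unions of fibres of $\pi$ for some
$\alpha\neq\beta$. Pulling their $\pi$-images back along $h$ gives a Kripke model
on $(G,\leq)$ with constant domain $D$. By Lemma~\ref{Hgood} and induction on a
schema $\psi$ in these letters,
\[\ell\Vdash\psi[\eta]\iff b\text{ lies in the value of }\psi,
 \qquad\text{whenever }\pi(b)=\ell(\eta).\]
This has two consequences. First, the value of $\psi$ is an up-set. Since
$k\geq2$, all our operations therefore preserve up-sets. Second, if the premises
of a rule of the calculus have value $H_m$, then so does its conclusion. It
follows that every derivable schema has value $H_m$ under every assignment of
up-sets.

We now write down a valid schema without this property. Below, $\lambda,\mu$ range
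over $D$, $j$ over the colours, and $\varepsilon$ over $\{0,1\}$. The symbols
$E,\Delta,K_j$ are letters. Each of $A_\lambda,S_\varepsilon$ is a letter prefixed
by $\exists y$, each of $B_\lambda,T_\varepsilon$ is a letter prefixed by
$\exists x$, and each of $O,Q_j$ is a letter prefixed by $\exists x\exists y$.
Write $\forall$ for $\forall x\forall y$, and put
\begin{align*}
\Theta_j&=\forall\Big(E\to\bigvee_\varepsilon(S_\varepsilon\wedge T_\varepsilon)\Big)
 \wedge\bigwedge_\varepsilon\forall(K_j\wedge S_\varepsilon\wedge T_\varepsilon\to Q_j),\\
\Psi&=\forall\Big(\Delta\to\bigvee_jK_j\Big)\wedge
 \bigwedge_j\big((\Theta_j\to Q_j)\to Q_j\big),\\
\Phi&=\bigwedge_\lambda\big(\exists xA_\lambda\wedge\exists yB_\lambda\wedge
 \forall(A_\lambda\wedge B_\lambda\to E\vee O)\big)\\
&\qquad\wedge\bigwedge_{\lambda\neq\mu}\forall(A_\lambda\wedge B_\mu\to\Delta\vee O)
 \wedge\Big(\Big(\Psi\to\bigvee_jQ_j\Big)\to O\Big).
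\end{align*}

The schema $\Phi\to O$ is valid. Suppose a world $u$ forces $\Phi$ but not $O$.
Choose witnesses $a_\lambda$ for $A_\lambda$ and $b_\lambda$ for $B_\lambda$. Then
$u$ forces $E(a_\lambda,b_\lambda)$, and $\Delta(a_\lambda,b_\mu)$ for
$\lambda\neq\mu$. By the last conjunct of $\Phi$, some $u'\geq u$ forces $\Psi$
and none of the $Q_j$. So for each $j$ some $u_j\geq u'$ forces $\Theta_j$ but not
$Q_j$. For each $\lambda$ choose $\varepsilon=\varepsilon_j(\lambda)$ such that
$u_j$ forces $S_\varepsilon(a_\lambda)\wedge T_\varepsilon(b_\lambda)$. Since
$N>2^m$, there are $\lambda\neq\mu$ with
$\varepsilon_j(\lambda)=\varepsilon_j(\mu)$ for all $j$. The world $u'$ forces
$K_j(a_\lambda,b_\mu)$ for some $j$. Then $u_j$ forces $Q_j$, a contradiction.

To refute $\Phi\to O$ in $H_m$, use the following up-sets.
\begin{itemize}
\item $O$ is the union of levels $1$ and $2$. Also
$A_\lambda=O\cup(\{\lambda\}\times D)$ and $B_\mu=O\cup(D\times\{\mu\})$.
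\item $E$ is the set of diagonal points, $\Delta$ is its complement, and
$K_j=\{b:j\leq b\}$.
\item $Q_j$ is the set of points on level $2$ whose colour is not $j$.
\item $S_\varepsilon$ and $T_\varepsilon$ are the sets of points on level $2$
whose first bit, respectively second bit, is $\varepsilon$.
\end{itemize}
The quantifier prefixes do not change these sets.

By~\eqref{exc}, $\Theta_j$ holds at the points of level $2$ with colour $j$. Every
point outside $Q_j$ lies below or equals one of these, so
$(\Theta_j\to Q_j)\to Q_j$ holds everywhere. Every non-diagonal point on level $1$
or $2$ lies in some $K_j$. Thus $\Psi$ holds on level $1$, where all the $Q_j$
fail, and so $\Psi\to\bigvee_jQ_j$ fails throughout level $0$. Hence the last
conjunct of $\Phi$ holds everywhere. The other conjuncts hold everywhere by the
choice of $A_\lambda$ and $B_\mu$. But $O$ fails on level $0$, so $\Phi\to O$ is
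not derivable.
\end{proof}

Nothing changes if substitution is treated as a syntactic operation on ordinary
two-variable formulas. The valid equivalences that push $s_\tau$ down to atomic
formulas have at most two letters each, so they hold in the interpretation above.

\section{Open Questions}

Theorem~\ref{cones} applies to $L\times\lo{S5}\times\lo{S5}$ whenever all cones of
some one shape are frames for $L$. The logics of finite chains have no such shape.

\begin{prob}
Can $\lo{GL.3}\times\lo{S5}\times\lo{S5}$ or
$\lo{Grz.3}\times\lo{S5}\times\lo{S5}$ be axiomatized with finitely many variables?
\end{prob}

The Kripke frames in the proof of Theorem~\ref{int} have depth three, but their
width is unbounded.

\begin{prob}
Does the two-variable fragment of the predicate logic of linear intuitionistic
Kripke frames have a calculus with boundedly many letters?
\end{prob}

\appendix
\section{Appendix: the line conditions in Lemma~\ref{Fgood}}

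\begin{lem}\label{onto}
The map $h$ in the proof of Lemma~\ref{Fgood} sends the $i$-leaves of each
$i$-line onto the $i$-leaves of the image line.
\end{lem}
\begin{proof}
By (V1) and (V2), each $\gamma\in\Gamma$ receives both values from members of $V$.
By (V2) again, for all $\gamma$, $\kappa$ and $f\in\{0,1,*\}$, some term with
colour in $\kappa$ has $t(\gamma)=f$. Recall that every term is satisfied by at
least two members of $V$. There are twelve kinds of lines, and we treat five of
them directly. Throughout, $x=(t,A)$.

(1) \emph{Fix $x$ and $z$, and vary $w$.} The definition of $f$ shows that every
permitted value of $e$ occurs with $a=1$. For either value of $e$, the function
$z$ takes that value at two points of some fibre. At most one of them lies in $A$,
so $e$ also occurs with $a=0$.

(2) \emph{Fix $w=(v,l)$ and $z$, and vary $x$.} Let a merged colour $\kappa$ and a
permitted pair $(a,f)$ be given, and let $e=z(w)$.

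Suppose $z\in\Gamma$. If $a=1$, then $f\in\{e,*\}$, and (V2) gives a term $t$ with
colour in $\kappa$ that is satisfied by $v$ and has $t(z)=f$. Choose $A$
containing $w$. If $a=0$, take any term with colour in $\kappa$ and $t(z)=f$, and
choose $A$ avoiding $w$.

Suppose $z\in B$. By (V2), take a term $t$ with colour in $\kappa$ that is
satisfied by $v$. Every fibre contains points other than $w$ with either value of
$z$. If $a=1$, put $w$ into $A$, and in the other fibres choose points with value
$e$ (if $f=e$) or $1-e$ (if $f=*$). If $a=0$, choose points other than $w$ whose
values are all $0$, all $1$, or mixed, according to $f$.

(3) \emph{Fix $w$ and $x$, and vary $z$.} The set $A\cup\{w\}$ meets each fibre in
at most two points, so every function $A\cup\{w\}\to\{0,1\}$ extends to a member
of $B$. Since $|A|\geq2$, every permitted pair $(e,f)$ occurs.

(4) \emph{Fix the root in coordinate $0$, fix $z$, and vary $x$.} Every term $t$
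occurs. If $z\in\Gamma$, then $f$ is determined by $t$. If $z\in B$, we may choose
the value of $z$ at each point of $A$ freely, so every $f$ occurs with every $t$.

(5) \emph{Fix the root in coordinate $0$, fix $x$, and vary $z$.} Each $s\in\Gamma$
occurs with $f=t(s)$. As in (3), $s=\infty$ occurs with every $f$.

On the three lines through the triple of roots, it is clear that all leaves occur.
On the remaining four lines, one fixed coordinate is a root and the other is a
leaf. By (1), both values of $a$ occur for fixed $x$, and both values of $e$ occur
for fixed $z$. For fixed $w$, all pairs $(c,a)$ occur by (2), and both values of
$e$ occur by (3).
\end{proof}

\end{document}
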